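\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mech}{\mathcal{M}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\err}{err}

\title{A Short Proof That Gaussian Noise is Nearly Optimal\\ for Unbiased Private Mean Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nikolov and Tang proved that an unbiased $(\eps,\delta)$-differentially private estimator of the mean of $n$ points from a bounded set $K\subseteq\R^d$ cannot do much better than correlated Gaussian noise in the neighborhood of any dataset. We give a short, self-contained proof of their theorem. After an elementary inequality for two real random variables, the proof writes down a single ellipsoid that covers a translate of $K$. Its matrix is a multiple of the covariance of the estimator plus a small multiple of the identity. The same argument handles every $\ell_p$ norm with $2\le p\le\infty$.

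The argument also weakens the hypothesis $\delta\lesssim\min\{1/n,\eps^2/d^2\}$ to $\delta\le\eps^2/(8d)$. We show that this condition is the best possible up to the constant.
\end{abstract}

\section{Introduction}

A standard way to publish the mean of sensitive data is to perturb it with centered Gaussian noise. The resulting estimator is unbiased, and the covariance of the noise can be tuned to the set from which the data come. It is natural to ask whether a more elaborate unbiased estimator could be more accurate, at least on favorable inputs. Nikolov and Tang~\cite{NT24} showed that there is little to gain. The purpose of this paper is to give a simpler proof of their result.

We begin with the setting. A dataset is a tuple $X=(x_1,\ldots,x_n)$ of points from a bounded set $K\subseteq\R^d$, and its mean is $\mu(X):=\frac1n\sum_i x_i$. We write $X'\sim X$, and call $X'$ a neighbor of $X$, when the two tuples differ in at most one position. In particular, $X\sim X$.

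\begin{definition}
Random variables $U$ and $V$ are $(\eps,\delta)$-indistinguishable if, for all Borel sets $S$,
\[
\Pr[U\in S]\le e^\eps\Pr[V\in S]+\delta
\quad\text{and}\quad
\Pr[V\in S]\le e^\eps\Pr[U\in S]+\delta.
\]
A randomized mechanism $\mech:K^n\to\R^d$ is $(\eps,\delta)$-differentially private~\cite{DMNS06,DKMMN06} if $\mech(X)$ and $\mech(X')$ are $(\eps,\delta)$-indistinguishable whenever $X'\sim X$. It is unbiased over $K$ if $\E[\mech(X)]=\mu(X)$ for all $X\in K^n$. Its $\ell_p$ error on $X$ is
\[
\err_p(X):=\left(\E\|\mech(X)-\mu(X)\|_p^2\right)^{1/2}.
\]
\end{definition}

The benchmark for the error is the size of the cheapest ellipsoid that covers $K$. Let $B_2^d$ be the Euclidean unit ball, and let $\tr_q(H)$ be the $\ell_q$ norm of the diagonal of a matrix $H$.

\begin{definition}[\cite{NT24}]
For $p\in[2,\infty]$ and a bounded set $K\subseteq\R^d$,
\[
\Gamma_p(K):=\inf\left\{\sqrt{\tr_{p/2}(AA^T)}:\ A\in\R^{d\times d},\ v\in\R^d,\ K+v\subseteq AB_2^d\right\}.
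\]
\end{definition}

Nikolov and Tang show that, for $0<\delta\le e^{-\eps}$, Gaussian noise with covariance proportional to a nearly optimal $AA^T$ gives an $(\eps,\delta)$-differentially private mechanism whose error exceeds $\Gamma_p(K)/(\eps n)$ by a factor of at most $O(\sqrt{\min\{p,\log(2d)\}\log(1/\delta)})$. Their main theorem is the nearly matching lower bound, which we prove in the following form.

\begin{theorem}\label{thm:main}
Let $p\in[2,\infty]$, $0<\eps\le1$, and $0\le\delta\le\frac{\eps^2}{8d}$. Suppose that $\mech$ is $(\eps,\delta)$-differentially private and unbiased over a bounded set $K\subseteq\R^d$. Then every $X\in K^n$ has a neighbor $X'$, possibly $X$ itself, with
\[
\err_p(X')\ge\frac{\Gamma_p(K)}{4\eps n}.
\]
\end{theorem}

The statement in~\cite{NT24} has an unspecified constant in place of $\frac14$, and assumes $\eps\le c$ and $\delta\le\min\{c/n,\,c\eps^2/d^2\}$ for a small enough constant $c$. It is therefore contained in Theorem~\ref{thm:main}. Our condition on $\delta$ does not involve $n$, and Section~\ref{sect:counterexample} shows that it cannot be relaxed by more than a constant factor. Nikolov and Tang also prove a finer statement: either the error is large on $X$ itself, or it is of order at least $1/\sqrt\delta$ on a neighbor. We recover this too, with a better dependence on the dimension, in Corollary~\ref{cor:dichotomy}.

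To our knowledge, the proof in~\cite{NT24} is the only previous proof of this theorem. It builds on the work of Edmonds, Nikolov, and Ullman~\cite{ENU20} on mechanisms whose noise is independent of the data. From these two papers we take the idea of bounding the variance in each direction and reading the bounds as the containment of $K$ in an ellipsoid, as well as the comparison of $\ell_p$ error with $\tr_{p/2}$ of the covariance. Directional variance bounds for private mechanisms were used earlier by Kasiviswanathan, Rudelson, Smith, and Ullman~\cite{KRSU10}. Liu, Upadhyay, and Zou~\cite{LUZ24} adapted the method of~\cite{NT24} to additive noise that may be biased, and obtained worst-case bounds for linear queries.

Our one-dimensional inequality is of a kind familiar from fingerprinting lower bounds. In particular, Narayanan~\cite[Section~3]{Nar23} uses the estimate $|\E[U-V]|\le2\eps\,\E|U|+2\sqrt{\delta\,\E[U^2+V^2]}$ for indistinguishable $U$ and $V$, when $\eps\le1$ and $\delta\le\frac12$. Lemma~\ref{lm:1d} is a centered variant, which we prove in full and do not claim as a new idea. Our contribution is the direct passage from such an inequality to $\Gamma_p(K)$, together with the sharp range of $\delta$.

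\paragraph{Techniques.}
When $\delta>0$, the covariance ellipsoid of $\mech(X)$ need not cover $K$ at any scale, since the mechanism may have no error at all on $X$. The proof in~\cite{NT24} deals with this in four stages.
\begin{enumerate}
\item One output distribution is modified so that the Hammersley--Chapman--Robbins bound applies. This gives two alternatives in each direction.
\item The alternatives are combined into an $\ell_2$ bound that depends on the minimum width of $K$.
\item The thin directions of $K$ are projected away one at a time, and the loss is controlled by a triangle inequality for $\Gamma_2$ under Minkowski sums.
\item The case $p>2$ is reduced to $p=2$ by a duality formula, proved with Sion's minimax theorem.
\end{enumerate}
We keep the two alternatives as two terms of one inequality. The first term is the variance on $X$, a quadratic form in the direction. The second carries a factor of $\delta$ and involves the variance on a neighbor, which we bound by a multiple of the Euclidean quadratic form. The sum of these two forms defines an ellipsoid that covers a translate of $K$, and its cost is bounded by the triangle inequality in $\ell_{p/2}$. Thin directions and the value of $p$ need no separate treatment, so the last three stages disappear. The first is replaced by a pointwise bound on densities and the Cauchy--Schwarz inequality.

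\paragraph{Notation.}
We write $a_+:=\max\{a,0\}$, use $I$ for the $d\times d$ identity matrix and $\|\cdot\|_F$ for the Frobenius norm, and read $1/p$ as $0$ when $p=\infty$. For $p\ge2$, the function $\tr_{p/2}$ is a seminorm on matrices, and $\tr_{p/2}(I)=d^{2/p}$. H\"older's inequality gives $\|z\|_2^2\le d^{1-2/p}\|z\|_p^2$ for all $z\in\R^d$.

\section{Lower Bound for Approximate Differential Privacy}

The first two subsections contain the whole proof of Theorem~\ref{thm:main}. The third shows that the range of $\delta$ is optimal.

\subsection{One-dimensional Lower Bound}

Indistinguishable random variables can have distant means only if they have large variance.

\begin{lemma}\label{lm:1d}
Let $\eps>0$ and $0\le\delta\le\frac18$. If $U$ and $V$ are $(\eps,\delta)$-indistinguishable real random variables with finite variance, then
\[
(\E V-\E U)^2\le4(e^\eps-1)^2\var[U]+8\delta\,(\var[U]+\var[V]).
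\]
\end{lemma}

\begin{proof}
Shift both variables by the same constant so that $\E U=0$, and let $m:=\E V$. Let $f$ and $g$ be the densities of $U$ and $V$ with respect to the sum of their laws. All integrals below are taken against this measure. Define
\[
r:=(f-e^\eps g)_++(g-e^\eps f)_+.
\]
Indistinguishability, applied to the sets $\{f>e^\eps g\}$ and $\{g>e^\eps f\}$, gives $\int r\le2\delta$. Pointwise, we have $r\le f+g$ and
\[
|f-g|\le(e^\eps-1)\min\{f,g\}+r\le(e^\eps-1)f+r.
\]
Hence, by the Cauchy--Schwarz inequality,
\[
|m|=\left|\int t\,(g-f)\right|
\le(e^\eps-1)\int|t|\,f+\int|t|\,r
\le(e^\eps-1)\sqrt{\E U^2}+\sqrt{2\delta\,(\E U^2+\E V^2)}.
\]
Squaring, and substituting $\E U^2=\var[U]$ and $\E V^2=\var[V]+m^2$, we get
\[
m^2\le2(e^\eps-1)^2\var[U]+4\delta\,(\var[U]+\var[V])+4\delta m^2.
\]
The last term is at most $m^2/2$, and the lemma follows.
\end{proof}

\subsection{High-dimensional Lower Bound}

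All of our lower bounds come from the next inequality.

\begin{theorem}\label{thm:tradeoff}
Let $p\in[2,\infty]$, $\eps>0$, and $0<\delta\le\frac18$. Suppose that $\mech$ is $(\eps,\delta)$-differentially private and unbiased over a bounded set $K\subseteq\R^d$. Then, for every $X\in K^n$,
\[
\frac{\Gamma_p(K)^2}{n^2}\le4(e^\eps-1)^2\err_p(X)^2+16\,d\delta\sup_{X'\sim X}\err_p(X')^2.
\]
\end{theorem}

\begin{proof}
We may assume that the supremum is finite. Fix any $R>\sup_{X'\sim X}\err_p(X')$, let $\Sigma$ be the covariance matrix of $\mech(X)$, and define the positive definite matrix
\[
H:=4(e^\eps-1)^2\,\Sigma+16\,\delta\,d^{1-2/p}R^2\,I.
\]
We claim that $K-x_1\subseteq nH^{1/2}B_2^d$, where $x_1$ is the first point of $X$.

Take any $y\in K$. Let $X':=(y,x_2,\ldots,x_n)$ and $z:=\mu(X')-\mu(X)=(y-x_1)/n$. For $\theta\in\R^d$, the variables $\theta^T\mech(X)$ and $\theta^T\mech(X')$ are $(\eps,\delta)$-indistinguishable, and their means differ by $\theta^Tz$ because $\mech$ is unbiased. Moreover,
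\[
\var[\theta^T\mech(X')]\le\|\theta\|_2^2\;\E\|\mech(X')-\mu(X')\|_2^2\le d^{1-2/p}R^2\|\theta\|_2^2,
\]
and the same bound holds for $X$. Lemma~\ref{lm:1d} therefore gives
\[
(\theta^Tz)^2\le\theta^TH\theta.
\]
The choice $\theta:=H^{-1}z$ yields $z^TH^{-1}z\le1$. Thus $z\in H^{1/2}B_2^d$, which proves the claim.

It remains to bound the cost of this ellipsoid. Write $Z:=\mech(X)-\mu(X)$, so that $\Sigma_{ii}=\E Z_i^2$. Jensen's inequality for the $\ell_{p/2}$ norm gives
\[
\tr_{p/2}(\Sigma)\le\E\|(Z_1^2,\ldots,Z_d^2)\|_{p/2}=\err_p(X)^2.
\]
By the claim, the triangle inequality, and $\tr_{p/2}(I)=d^{2/p}$,
\[
\frac{\Gamma_p(K)^2}{n^2}\le\tr_{p/2}(H)\le4(e^\eps-1)^2\err_p(X)^2+16\,d\delta R^2.
\]
Letting $R$ decrease to the supremum finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Increasing $\delta$ only weakens the privacy assumption, so we may take $\delta=\eps^2/(8d)$. We may also assume $\Gamma_p(K)>0$. Since $\eps\le1$, we have $(e^\eps-1)^2\le(e-1)^2\eps^2\le3\eps^2$, and Theorem~\ref{thm:tradeoff} gives
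\[
\frac{\Gamma_p(K)^2}{n^2}\le14\,\eps^2\sup_{X'\sim X}\err_p(X')^2.
\]
As $14<16$, some neighbor of $X$ has error at least $\Gamma_p(K)/(4\eps n)$.
\end{proof}

Keeping the two terms of Theorem~\ref{thm:tradeoff} apart gives the finer statement.

\begin{corollary}\label{cor:dichotomy}
Under the assumptions of Theorem~\ref{thm:tradeoff}, every $X\in K^n$ satisfies
\[
\err_p(X)\ge\frac{\Gamma_p(K)}{3(e^\eps-1)n},
\qquad\text{or has a neighbor $X'$ with}\qquad
\err_p(X')\ge\frac{\Gamma_p(K)}{6n\sqrt{d\delta}}.
\]
\end{corollary}

\begin{proof}
If both alternatives fail, then $\Gamma_p(K)>0$, and the right-hand side in Theorem~\ref{thm:tradeoff} is at most $\left(\frac49+\frac{16}{36}\right)\Gamma_p(K)^2/n^2<\Gamma_p(K)^2/n^2$, a contradiction.
\end{proof}

For comparison, the corresponding result in~\cite[Section~5]{NT24} assumes $\delta':=2\delta/(1-e^{-\eps})\le c/n$. Up to constants, its two bounds are $\Gamma_p(K)/(\widehat\eps n)$, for a parameter $\widehat\eps\ge e^\eps-1$, and $\Gamma_p(K)/(nd\sqrt{\delta'})$. Corollary~\ref{cor:dichotomy} implies that result and improves the second bound by a factor of order $\sqrt{d/(1-e^{-\eps})}$.

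\subsection{A Counterexample for Larger $\delta$}
\label{sect:counterexample}

Nikolov and Tang~\cite[Section~5.4]{NT24} constructed a mechanism with no error on a prescribed dataset, to show that passing to a neighbor is necessary. It is closely related to the name-and-shame estimator used in~\cite{KMRSSU23}. Computing its error on the neighbors shows that the second bound in Corollary~\ref{cor:dichotomy} is tight up to a constant.

\begin{theorem}\label{thm:sharp}
Let $K:=[-1,1]^d$, $p\in[2,\infty]$, $0<\delta\le1$, and $X\in K^n$. There is a $(0,\delta)$-differentially private mechanism, unbiased over $K$, with $\err_p(X)=0$ and
\[
\err_p(X')\le\frac{2\,\Gamma_p(K)}{n\sqrt{d\delta}}\qquad\text{for all }X'\sim X.
\]
\end{theorem}

\begin{proof}
Let $\xi$ equal $1$ with probability $\delta$ and $0$ otherwise. For $Y\in K^n$, set
\[
\mech(Y):=\mu(X)+\frac{\xi}{\delta}\,(\mu(Y)-\mu(X)).
\]
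This mechanism is unbiased and has no error on $X$. It is $(0,\delta)$-differentially private because it ignores its input with probability $1-\delta$. For $X'\sim X$,
\[
\err_p(X')=\sqrt{\frac{1-\delta}{\delta}}\;\|\mu(X')-\mu(X)\|_p\le\frac{2d^{1/p}}{n\sqrt\delta}.
\]

It now suffices to show that $\Gamma_p(K)\ge d^{1/2+1/p}$. This bound is also in~\cite{NT24}, and we give a direct proof. Suppose $K+v\subseteq AB_2^d$. For each $s\in\{-1,1\}^d$, choose $u(s)\in B_2^d$ with $Au(s)=s+v$. Draw $s$ uniformly and put $C:=\E[u(s)s^T]$, so that $AC=\E[(s+v)s^T]=I$. The coordinates of $s$ are orthonormal random variables, so Bessel's inequality gives $\|C\|_F^2\le\E\|u(s)\|_2^2\le1$. By the Cauchy--Schwarz and H\"older inequalities,
\[
d^2=(\tr(AC))^2\le\|A\|_F^2=\tr(AA^T)\le d^{1-2/p}\tr_{p/2}(AA^T).
\]
Taking the infimum over $A$ and $v$ gives $\Gamma_p(K)^2\ge d^{1+2/p}$, as required.
\end{proof}

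If $\delta=L\eps^2/d\le1$, this mechanism is $(\eps,\delta)$-differentially private, and its error on every neighbor of $X$ is at most $\frac{2}{\sqrt L}\cdot\frac{\Gamma_p(K)}{\eps n}$. So the conclusion of Theorem~\ref{thm:main} fails, whatever constant replaces $\frac14$, once $\delta$ is a large enough multiple of $\eps^2/d$.

\end{document}
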